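# Spectrally accurate truncation of the Wigner equation with singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner equation turns a singular potential into a mild nonlocal kernel, but simulations must confine the wavenumber to a window of finite length $L$. We prove that for the Dirac delta function potential the spectral scheme of Shao and Su misses the true Wigner function by at least $cL^{-1/2}$, even with infinitely many modes. We then remove this limit without changing the solver. The kernel is replaced by that of a smooth local potential, and the state is transformed by a unitary map acting only near the singular points. For Dirac delta, logarithmic, inverse power, step and repulsive inverse square singularities on the line, the $L^2$-error becomes $O((1+t)L^{-N})$ for any prescribed $N$, plus the high-energy tail of the initial state. For Dirac delta function potentials, $L^{-N}$ improves to $\exp(-L^\gamma)$.

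## 1. Background and motivation

Point charges, contact interactions and abrupt interfaces lead to potentials with isolated singularities. In units $\hbar=2m=1$, let $\mathcal H=-\partial_x^2+V$ and $\rho(t)=e^{-it\mathcal H}\rho_0e^{it\mathcal H}$. The Wigner function is
$$f=W[\rho]=\frac1{2\pi}\int\rho\big(x+\tfrac y2,x-\tfrac y2\big)e^{-iky}\,dy .$$
The map $\sqrt{2\pi}\,W$ is unitary from Hilbert–Schmidt operators to $L^2(\mathbb R^2)$. We write $W[\phi,\psi]$ for the transform of $|\phi\rangle\langle\psi|$, and $W[\psi]=W[\psi,\psi]$. The Wigner equation reads
$$\partial_tf+2k\,\partial_xf=\Theta_Vf:=\int V_w(x,k')f(x,k-k')\,dk',\tag{1.1}$$
$$V_w(x,k)=\frac1{2\pi i}\int e^{-iky}\big[V(x+\tfrac y2)-V(x-\tfrac y2)\big]dy .$$

Take $V=g\delta$ as an example. Its kernel $(2g/\pi)\sin 2xk$ is smooth, and Shao and Su [1] built a spectral solver on this observation. They restrict $k$ to $\mathcal K=[-L/2,L/2]$ and expand in $N_k$ Fourier modes. With $N_k=\infty$, their Eqs. (2.1)–(2.3) give
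$$\partial_tf_L+2k\,\partial_xf_L=\Theta^L_Vf_L:=\int_{-L}^{L}V_w(x,k')f_L^{\rm per}(x,k-k')\,dk'\tag{1.2}$$
on $\mathbb R\times\mathcal K$, where "per" denotes periodic extension. Equivalently, $\Theta_V^L$ multiplies the mode $e^{iy_\nu k}$, $y_\nu=2\pi\nu/L$, by
$$c_\nu(x)=i\big[V_{\le2L}(x+y_\nu/2)-V_{\le2L}(x-y_\nu/2)\big],\tag{1.3}$$
where $V_{\le 2L}$ is $V$ with the frequencies above $2L$ removed. We take (1.3) as the definition when the integral is singular.

The spectral convergence observed in [1] is at fixed $L$. The effect of the truncation, especially over long times, is left open there. It turns out to be large.

**Theorem 1.** *Let $V$ be $g\delta$ (put $\alpha=1$) or $g|x|^{-\alpha}$ with $0<\alpha<1$, where $g\ne0$, or $g\log|x|$ with $g>0$ (put $\alpha=0$). Let $f(0)=W[\psi_0]$, where $\psi_0$ has nonzero mean momentum and is either a minimum-uncertainty Gaussian or belongs to $C_c^\infty(\mathbb R\setminus\{0\})$. For every $T>0$ there is $c>0$ such that, for large $L$, every weak solution $f_L\in C([0,T];L^2)$ of (1.2) satisfies*
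$$\sup_{t\le T}\|f_L(t)-f(t)\|_{L^2(\mathbb R\times\mathcal K)}\ge cL^{\alpha-3/2}.$$

Our main result restores high accuracy by changing the table $c_\nu(x)$. Call a real potential *admissible* if it is smooth outside a finite set $Z$ and the following hold.

- Near each $z\in Z$, $V(z+x)=gv(x)+V_0(x)$ with $V_0$ smooth. Either $g\neq0$ and $v$ is $\delta$, $|x|^{-\alpha}$ $(0<\alpha<1)$, $\log|x|$ or $\operatorname{sgn}x$, or else $g>0$ and $v=x^{-2}$.
- Near infinity, $V$ is bounded below and its derivatives of order at least one are square integrable.

The operator $\mathcal H$ is defined by its quadratic form. All the one-dimensional potentials simulated in [1] are admissible. Fix $0<\sigma<1/2$ and put
$$\varepsilon=L^{\sigma-1},\qquad \Lambda=L^{1-2\sigma},\qquad P=\mathbf 1(\mathcal H\le\Lambda^2).$$
The intervals $|x-z|\le\varepsilon$, $z\in Z$, are called *cores*.

**Theorem 2.** *Let $V$ be admissible and $N\ge1$. For all large $L$ there are a bounded, real, smooth potential $\tilde V$ and a unitary operator $U$ on $L^2(\mathbb R)$ with the following properties.*

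*(i) $\tilde V=V$ outside the cores, except that a potential unbounded at infinity is cut off at height of order $\varepsilon^{-2}$. The operator $U-I$ has rank at most $C$ and vanishes on functions supported outside the cores.*

*(ii) Given any density operator $\rho_0$, let $f_L$ solve (1.2) with potential $\tilde V$ and initial value $W[U\rho_0U^*]|_{\mathbb R\times\mathcal K}$. Extend $f_L$ by zero and set $\mathcal Rf_L=W[U^*W^{-1}[f_L]U]$. Then for all $t\ge0$,*
$$\|\mathcal Rf_L(t)-f(t)\|_{L^2(\mathbb R^2)}\le 2\big(\operatorname{tr}\rho_0(1-P)\big)^{1/2}+C(1+t)L^{-N},\tag{1.4}$$
*where $C$ depends only on $V,\sigma,N$.*

*(iii) If $V$ is a finite linear combination of Dirac delta functions, $L^{-N}$ can be replaced by $\exp(-L^\gamma)$ for some $\gamma>0$, with $\operatorname{rank}(U-I)\le CL^{\sigma/6}$.*

A tail term of this kind is needed even for $V=0$. The maps $U$ and $\mathcal R$ are applied only at the initial and output times.

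**Corollary 3.** *(a) If $\psi_0\in C_c^\infty(\mathbb R\setminus Z)$, the error on $[0,T]$ is $O((1+T)L^{-N})$. This remains true for Fourier collocation in $k$ with $N_k\ge(1+T)L^{1+\sigma}$ points.*

*(b) For the potentials of Theorem 1 and any Schwartz function $\psi_0$, even one overlapping the singularity, every order below $5/2-\alpha$ is attained for suitable $\sigma,N$.*

Among earlier work, Chen [2] estimated the truncation error of the pseudo-differential term. The recent low-rank solver [3] treats singular potentials in up to six phase-space dimensions. Its error bound concerns the convolution and assumes that $f$ decays exponentially in $k$. For Schrödinger dynamics, projecting a rough bounded potential gives second-order convergence in $L^2$ [4]. High orders are known for *eigenvalue* problems, through transformed or enriched bases [5, 6]. In particular, Li and Shao [6] reach any algebraic order for the Dirac delta and three-dimensional Coulomb potentials. We know of no earlier arbitrary-order estimate for truncated Wigner dynamics with a singular potential.

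Several ideas below are borrowed. Matching energy derivatives at a core boundary, and its link with overlap matrices, come from norm-conserving pseudopotentials [7–9]; see also [10] for contact interactions and [11] for cutoff-dependent counterterms. The map $U$ is modeled on Blöchl's transformation [12]. Pseudopotentials usually act differently in different symmetry channels, which would destroy the form (1.3). The new point is that a single multiplication operator can match both channels on the line to every order.

Section 2 treats the Dirac delta function potential and develops the error analysis. Section 3 covers the other singularities, and Section 4 concludes. Throughout, $\|\cdot\|$ is the $L^2$ norm and $L$ is large. We fix an even cutoff $0\le\chi\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$, with the Gevrey bounds $|\chi^{(j)}|\le C^{j+1}j!^2$.

## 2. Truncated dynamics in a Dirac delta function potential

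### 2.1. Error of the uncorrected kernel

We prove Theorem 1. All three potentials can be treated at once, since their kernels are
$$V_w=b_0|k|^{\alpha-1}\sin2xk,\qquad b_0\neq0.$$
(For the inverse power the exponent is printed as $-\alpha$ in [1]; the Fourier transform gives $\alpha-1$.) In particular, $|V_w|\le C(1+|x|)$.

By energy conservation, $\psi(t)$ is bounded and continuous in $H^1$. Since $|f(x,k)|\le\pi^{-1}(|\hat\psi|*|\hat\psi|)(2k)$, the function $f$ is bounded and
$$\int_{|k|>K}\sup_x|f(x,k,t)|\,dk\le C(1+K)^{-1/2}.\tag{2.1}$$

The error $e=f_L-f$ satisfies $(\partial_t+2k\partial_x-\Theta_V^L)e=r$ on $\mathbb R\times\mathcal K$, where
$$r=\int_k^{L/2}V_w(x,k-p+L)f\,dp+\int_{-L/2}^kV_w(x,k-p-L)f\,dp-\int_{|p|>L/2}V_w(x,k-p)f\,dp$$
and $f=f(x,p,t)$. For $|k|\le1/L$, all three kernels are $O(L^{\alpha-1})$. By (2.1), uniformly for such $k$ and for bounded $x,t$,
$$r=b_0L^{\alpha-1}\big[\operatorname{Im}(e^{2iLx}G)+o(1)\big],\qquad G(x,t)=\int\operatorname{sgn}(p)\,e^{-2ix|p|}f(x,p,t)\,dp .$$

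The continuous function $G(\cdot,0)$ is not identically zero. For a moving Gaussian, $G(0,0)\ne0$. For $\psi_0\in C_c^\infty(\mathbb R\setminus\{0\})$, put $\phi=\psi_0/x$. Carrying out the $p$-integration gives
$$G(x,0)=\frac1{2\pi i}\big[\phi*(x\bar\phi)-(x\phi)*\bar\phi\big](2x).$$
If this vanished, the entire Fourier transforms of $\phi$ and $\bar\phi$ would have zero Wronskian. Then $\psi_0$ would be a multiple of a real function, and its mean momentum would be zero.

Choose $\zeta\in C_c^\infty(\mathbb R\times(0,T))$ with $\iint G\zeta\ne0$, and test the error equation with
$$\varphi=L^{1/2}\chi(Lk)e^{-2iLx}\zeta(x,t).$$
The Riemann–Lebesgue lemma gives $|\iiint r\varphi|\ge cL^{\alpha-3/2}$.

On the other hand, $\|(\partial_t+2k\partial_x)\varphi\|\le C$, because $|Lk|\le1$ on the support. Also $|\Theta^L_V\varphi|\le CL^{-1/2}$ on a set of measure $O(L)$, and it vanishes elsewhere. As $\Theta_V^L$ has a real antisymmetric kernel, integration by parts yields $|\iiint r\varphi|\le C\sup_{t\le T}\|e(t)\|$. ∎

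### 2.2. From core matching to the error estimate

This subsection applies to every admissible $V$ that is bounded at infinity. Rescale a core to $J=[-1,1]$, unitarily in $L^2$, and put
$$J'=\{\tfrac12\le|x|\le1\},\qquad q(x)=\varepsilon^2V(z+\varepsilon x)-q_0,\qquad h=-\partial_x^2+q .$$
The constant $q_0=O(\varepsilon^2\log L)$ is zero except in Section 3.1. On $J$, the potential $q$ is a small measure or a small perturbation of $gx^{-2}$. Since $\pi^2/4>2$, the Dirichlet realization of $h$ is at least $2$. Let $\mathcal T$ be its inverse.

For $a,b\in\{\pm1\}$ and $|E|\le1$, let $u_b(x,E)$ solve $hu=Eu$ in the form sense, with $u_b(b)=1$ and $u_b(-b)=0$. Then
$$u_b=\sum_jE^ju_{b,j},\qquad u_{b,j}=\mathcal T^ju_{b,0},\qquad\|u_{b,j}\|\le C.$$
The Dirichlet-to-Neumann matrix is $D_{ab}(E)=a\,u_b'(a,E)=\sum_jD^{(j)}_{ab}E^j$. Green's formula gives
$$\langle u_{a,j},u_{b,l}\rangle=-D_{ab}^{(j+l+1)}.\tag{2.2}$$

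Let $\tilde q\in C^\infty(J)$ be real and equal to $q$ on $J'$, with Dirichlet operator at least $2$. We mark its associated objects by tildes. For $\eta\le1$, we call $\tilde q$ an *$(n,\eta)$-match* if $|\tilde D_{ab}^{(j)}-D_{ab}^{(j)}|\le\eta$ for all $j<2n$. Inserting a match in every core defines $\tilde V$ and $\tilde{\mathcal H}$.

**Lemma 4.** *Given $(n,\eta)$-matches, there are a unitary $U$ and a linear map $S$ on $\operatorname{Ran}P$ such that*
$$\|(S-U)\psi\|+\varepsilon^2\|(\tilde{\mathcal H}S-S\mathcal H)\psi\|\le C\big(\tau^n+\sqrt{n\eta}\big)\|\psi\|,\qquad\tau=2L^{-2\sigma}.$$
*The operator $U-I$ acts only in the cores and has rank at most $4n|Z|$. The constant $C$ is independent of $n,\eta,L$.*

*Proof.* Work in one core and let $\|\psi\|=1$. On $\operatorname{Ran}P$, the operator $h=\varepsilon^2\mathcal H-q_0$ has norm at most $\tau$. Since $q$ is bounded on $J'$,
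$$\|\phi\|_{H^2(J')}\le C(\|\phi\|+\|h\phi\|),\tag{2.3}$$
and therefore $|(h^j\psi)(\pm1)|\le C\tau^j$. Iterating $\psi=\sum_a\psi(a)u_{a,0}+\mathcal Th\psi$ gives
$$\psi=Q\psi+\mathcal T^nh^n\psi,\qquad Q\psi=\sum_{j<n}\sum_a(h^j\psi)(a)\,u_{a,j}.$$
The remainder is $O(\tau^n)$ in $L^2(J)$ and, by (2.3), in $H^2(J')$. Define $\tilde Q\psi$ with the same coefficients and the functions $\tilde u_{a,j}$. By (2.2), $\|\tilde u_{a,j}\|\le\|\tilde u_{a,0}\|\le C$.

On the component of $J'$ containing $a$, the difference $\tilde u_b-u_b$ equals $\tilde D_{ab}-D_{ab}$ times a solution with fixed Cauchy data at $a$. That solution is entire in $E$, with locally uniform bounds. Hence $\|\tilde u_{b,j}-u_{b,j}\|_{H^1(J')}\le C\eta$ for $j<n$, and
$$\|\psi-\tilde Q\psi\|_{H^1(J')}\le C(\tau^n+\eta).$$

Let $X,\tilde X:\mathbb C^{2n}\to L^2(J)$ have columns $u_{a,j}$ and $\tilde u_{a,j}$, $j<n$. By (2.2), $\|X^*X-\tilde X^*\tilde X\|\le2n\eta$. Write $X=O|X|$ and $\tilde X=\tilde O|\tilde X|$ with isometries $O,\tilde O$. Choose $U$ unitary on the span of their ranges with $UO=\tilde O$, and equal to the identity on its orthogonal complement. The inequality $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$ for positive matrices gives $\|UX-\tilde X\|\le\sqrt{2n\eta}$.

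Set $S\psi=(1-\chi)\psi+\chi\tilde Q\psi$ in each core and $S\psi=\psi$ elsewhere. On $J$,
$$(S-U)\psi=(1-\chi)(\psi-\tilde Q\psi)+(\tilde Q-UQ)\psi-U\mathcal T^nh^n\psi,$$
$$(\tilde hS-Sh)\psi=[\partial_x^2,\chi](\psi-\tilde Q\psi)-\chi\sum_a(h^n\psi)(a)\,\tilde u_{a,n-1}.$$
Every term on the right has been estimated. ∎

We turn to the truncation. Let $\Pi$ be the Fourier multiplier with symbol $\chi(4s/L)$. With suprema over unit $\psi\in\operatorname{Ran}P$, define
$$d_1=\sup\big(\|(S-U)\psi\|+\|(\tilde{\mathcal H}S-S\mathcal H)\psi\|\big),$$
$$d_2=\sup\big((1+\|\tilde V\|_\infty)\|(1-\Pi)S\psi\|+\|(1-\Pi)\tilde VS\psi\|\big)+\int_{|s|\ge L/8}|\hat{\tilde V}(s)|\,ds .$$
Each of our constructions will satisfy, for all $m\ge0$ and all such $\psi$,
$$\|\partial^mS\psi\|+\|\partial^m\tilde V\|_\infty+\|\partial^{m+1}\tilde V\|\le K_mL^{3+(1-\sigma/2)m}.\tag{2.4}$$
By the Leibniz rule and Plancherel's theorem, (2.4) implies $d_2=O(L^{-\infty})$, that is, decay faster than every power. If $K_m=C^{m+1}m!^2$, the choice $m\approx cL^{\sigma/4}$ gives $d_2=O(e^{-c'L^{\sigma/4}})$.

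**Lemma 5.** *If $d=d_1+d_2\le1$, then (1.4) holds with $d$ in place of $L^{-N}$.*

*Proof.* Let $\psi\in\operatorname{Ran}P$ with $\|\psi\|\le1$. Put $\Psi=Se^{-it\mathcal H}\psi$, $\Phi=\Pi\Psi$ and $V^\circ=\Pi\tilde V$. The residual $r=i\Phi_t+\Phi_{xx}-V^\circ\Phi$ equals
$$\Pi(S\mathcal H-\tilde{\mathcal H}S)e^{-it\mathcal H}\psi-(1-\Pi)(\tilde V\Psi)+\tilde V(1-\Pi)\Psi+(\tilde V-V^\circ)\Phi ,$$
so $\|r\|\le Cd$. The function $F=W[\Phi]$ satisfies
$$\partial_tF+2k\partial_xF=\Theta_{V^\circ}F+2\operatorname{Im}W[r,\Phi],\qquad \Theta_{V^\circ}F=2\operatorname{Im}W[V^\circ\Phi,\Phi].\tag{2.5}$$

The frequencies of $\Phi$ are at most $L/4$, and those of $V^\circ\Phi$ and $r$ are at most $L/2$. Thus every term of (2.5) is supported in $|k|\le3L/8$. The Fourier coefficients of a function supported in $\mathcal K$ are samples of its Fourier transform, so $\Theta_{V^\circ}F=\Theta^L_{V^\circ}F$.

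By (1.3), $\Theta_{\tilde V}^L$ is bounded and skew-adjoint, and
$$\|\Theta^L_{\tilde V}-\Theta^L_{V^\circ}\|\le2\|\tilde V_{\le2L}-V^\circ\|_\infty\le Cd .$$
Therefore (1.2) with potential $\tilde V$ generates a unitary group, and $F$ solves it with residual $O(d)$. Moreover $\|F(t)-W[Ue^{-it\mathcal H}\psi]\|\le Cd$. Duhamel's formula now gives the error $C(1+t)d$.

For a general unit vector $\psi_0$,
$$\|W[\psi_0]-W[P\psi_0]\|^2=\frac{1-\|P\psi_0\|^4}{2\pi}\le\frac{\|(1-P)\psi_0\|^2}{\pi}.$$
The exact and approximate solution maps are linear contractions, so (1.4) follows for pure states. Mixed states follow by diagonalizing $\rho_0$ and applying the Cauchy–Schwarz inequality. ∎

### 2.3. A finite size model with exponential accuracy

In [1], a numerical gap between Gaussian barriers and the Dirac delta function was attributed to the smoothness and locality of the former. Such barriers are, however, known to converge in the norm resolvent sense [13, Section I.3.2]. We now construct smooth local potentials that converge at a stretched exponential rate, which proves Theorem 2(iii).

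Here $q=\lambda\delta$ with $\lambda=g\varepsilon$. Put $R=L^{\sigma/6}$, so that $\lambda R^3\to0$. Call a quantity *negligible* if it is $O(e^{-R^\gamma})$ for some $\gamma>0$. Multiplication by a power of $L$ preserves this property.

For a potential $w$ supported in $[-\frac12,\frac12]$, let $\phi$ be the solution at energy $\kappa^2$ that equals $e^{-i\kappa x}$ on the left. On the right, $2i\kappa\phi=\mathsf Ae^{-i\kappa x}+\mathsf Be^{i\kappa x}$, where
$$\mathsf A=2i\kappa-\int e^{i\kappa y}\phi w,\qquad \mathsf B=\int e^{-i\kappa y}\phi w .$$
These formulas and the constancy of the Wronskian give
$$\mathsf A(0)=-\mathsf B(0),\qquad\mathsf A(\kappa)\mathsf A(-\kappa)=4\kappa^2+\mathsf B(\kappa)\mathsf B(-\kappa).\tag{2.6}$$
For $\lambda\delta$ we have $\mathsf A=2i\kappa-\lambda$ and $\mathsf B=\lambda$. We shall cut off $\mathsf B$ at high energy in such a way that the classical dispersion relation [14] leaves $\mathsf A$ almost unchanged at low energy.

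*Step 1: the filter.* Stein's function [15, Chapter VI, §3.2]
$$\frac{e}{\pi u}\operatorname{Im}\exp\big(-e^{-i\pi/4}(u-1)^{1/4}\big),\qquad u\ge1,$$
has integral $1$, and all its higher moments vanish. Let $\varsigma$ be half of its even extension, with $\varsigma=0$ on $(-1,1)$. Put
$$\beta_0=1-(1-\chi(\cdot/\ell))^2,\qquad \beta=\beta_0-\beta_0*\varsigma,$$
and fix $\ell<1/4$ so small that $|\beta_0*\varsigma|\le1/2$. All moments of $\beta$ vanish, and $|\beta(u)|\le Ce^{-c|u|^{1/4}}$. Define
$$\vartheta(s)=1-\beta(R^3/s)\big(1-\chi(s/R^2)\big),\qquad \mu(s)=\log\Big(1+\frac{\lambda^2}{4s^2}\Big),\qquad \mathsf m=\Big(\frac{e^{\mu\vartheta}-1}{e^\mu-1}\Big)^{1/2}.$$
Then $\mathsf m=1$ for $|s|\le R^2/2$, $\mathsf m=0$ for $|s|\ge2R^3/\ell$, and
$$\log\frac{4s^2+\lambda^2\mathsf m^2}{4s^2+\lambda^2}=\mu(\vartheta-1).\tag{2.7}$$

The square root causes no loss of smoothness. Indeed, $\frac12\le\vartheta\le\frac32$ for $|s|\le R^3/\ell$, while $\sqrt\vartheta=1-\chi(R^3/(\ell s))$ for $|s|\ge2R^3$. For $|s|\ge R^2/2$, the quotient $\mathsf m/\sqrt\vartheta$ is an analytic function of the small quantities $\mu$ and $\mu\vartheta$, and $|\partial^j(R^3/s)|\le C^jj!R^{-j}$ for $j\ge1$. Gevrey bounds are preserved under products and compositions, so
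$$|\mathsf m^{(j)}|\le C^{j+1}j!^2R^{-j}.\tag{2.8}$$

We claim that
$$\int_{\mathbb R}\frac{\mu(\vartheta-1)}{s^2-\kappa^2}\,ds\quad\text{is negligible, uniformly for complex }|\kappa|\le1.\tag{2.9}$$
With $u=R^3/s$, the integral becomes
$$-R^{-3}\int\beta(u)\big(1-\chi(R/u)\big)\Omega(u/R^3)\,du,\qquad \Omega(\xi)=\frac{\log(1+\lambda^2\xi^2/4)}{1-\kappa^2\xi^2}.$$
The integrand is supported in $|u|\le2R$, and $\Omega$ is bounded and holomorphic for $|\xi|\le1/2$. Replacing $\Omega$ by its Taylor polynomial of degree $j=\lfloor R^{1/8}\rfloor$ costs $O((4/R^2)^j)$. Removing the cutoff then costs at most $C\int_R^\infty u^je^{-cu^{1/4}}du$. Both costs are negligible, and the remaining integral vanishes by the moment conditions.

*Step 2: the potential.* Let $\check{\mathsf m}(x)=\pi^{-1}\int\mathsf m(s)e^{2isx}ds$ and $\mathsf b(x)=\lambda\chi(2x)\check{\mathsf m}(x)$. We seek $\tilde q$ whose coefficient is the even function
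$$\tilde{\mathsf B}(\kappa)=\int\mathsf b(x)e^{-2i\kappa x}dx.$$
By (2.8), $|\check{\mathsf m}(x)|\le CR^3e^{-c\sqrt{R|x|}}$, so $\tilde{\mathsf B}-\lambda\mathsf m$ is uniformly negligible on $\mathbb R$. The entire function $\tilde{\mathsf B}-\lambda$ is therefore negligible on $[-3,3]$, and it is bounded on the disc $|\kappa|\le3$. By the two-constants theorem it is negligible on $|\kappa|\le2$.

The $j$-th term of the Born series for $\mathsf B$ is
$$\int_{y_1<\dots<y_j}e^{-i\kappa(y_1+y_j)}\prod_{l<j}\frac{\sin\kappa(y_{l+1}-y_l)}{\kappa}\prod_{l\le j}w(y_l)\,dy .$$
Note that $\kappa^{-1}\sin\kappa y=\int_{-y/2}^{y/2}e^{-2i\kappa x}dx$. For $j\ge2$, the kernel is thus the transform of a nonnegative function of mass at most $1$, supported in $[y_1,y_j]$. Hence $\mathsf B$ is the transform of
$$w+\sum_{j\ge2}\mathcal B_j(w,\dots,w),$$
where the multilinear maps $\mathcal B_j$ have norm at most $1$ on $L^1(-\frac12,\frac12)$.

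These maps commute with translations, so they obey the Leibniz rule. Consequently they also have norm at most $1$ on the Banach space of real smooth functions supported in $[-\frac12,\frac12]$ with
$$\|w\|_*=\sum_m\frac{(2\varrho)^m}{m!^2}\|w^{(m)}\|_{L^1}<\infty,\qquad\varrho=cR^{-3}.$$
Since $|\check{\mathsf m}^{(m)}|\le(CR^3)^{m+1}$, a small $c$ gives $\|\mathsf b\|_*\le C|\lambda|R^3\to0$. The map $w\mapsto\mathsf b-\sum_{j\ge2}\mathcal B_j(w,\dots,w)$ is then a contraction on the ball of radius $2\|\mathsf b\|_*$. Its fixed point is the required $\tilde q$.

*Step 3: the match.* As $\|\tilde q\|_{L^1}\to0$, the Volterra equation for $e^{i\kappa x}\phi$ gives $\tilde{\mathsf A}=2i\kappa+o(1)$ uniformly for $\operatorname{Im}\kappa\ge-3$. By Rouché's theorem, in that half-plane
$$\tilde{\mathsf A}=2i(\kappa-\kappa_0)e^{\Xi(\kappa)},$$
where $\kappa_0=o(1)$ and $\Xi$ is holomorphic, small, and $O(1/|\kappa|)$. The second identity in (2.6) at $\kappa_0$ shows that $4\kappa_0^2+\lambda^2$ is negligible.

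Let $\Gamma$ be the real line with $[-2,2]$ replaced by the lower semicircle. By (2.6) and (2.7), on $\Gamma$
$$\Xi(s)+\Xi(-s)=\log\frac{4s^2+\tilde{\mathsf B}^2}{4(s^2-\kappa_0^2)}=\mu(\vartheta-1)+\frac{\text{negligible}}{|s|^2},$$
where $\mu(\vartheta-1)$ is read as zero on the semicircle. For $|\kappa|\le1$, Cauchy's formula gives
$$\Xi(\kappa)=\frac1{2\pi i}\int_\Gamma\frac{\Xi(s)+\Xi(-s)}{s-\kappa}\,ds .$$
This is negligible by (2.9), because $\mu(\vartheta-1)$ is even. The first identity in (2.6) now shows that $2i\kappa_0-\lambda$ is negligible.

Thus $\tilde{\mathsf A}$ and $\tilde{\mathsf B}$ differ negligibly from the coefficients of $\lambda\delta$ on $|\kappa|=1$. They determine the transfer matrix across $J$, so $\tilde D-D$ is negligible on $|E|=1$. By Cauchy's estimate, $\tilde q$ is an $(n,\eta)$-match for every $n$, with one negligible $\eta$. Lemma 4 with $n=\lfloor R\rfloor$ makes $d_1$ negligible.

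*Step 4: regularity.* The norms $|\phi|_M=\sum_{m\le M}\varrho^mm!^{-2}\|\phi^{(m)}\|_{L^\infty(J)}$ are submultiplicative, and $|\tilde q|_M\le2\varrho^{-1}\|\tilde q\|_*$. With $\tilde u_{a,-1}=0$, the equation $\tilde u_{a,j}''=\tilde q\tilde u_{a,j}-\tilde u_{a,j-1}$ first gives $\|\tilde u_{a,j}\|_{C^1}\le C$. It then gives
$$|\tilde u_{a,j}|_M\le C+\varrho^2\big(|\tilde q|_M|\tilde u_{a,j}|_M+|\tilde u_{a,j-1}|_M\big).$$
Hence $|\tilde u_{a,j}|_M\le C$ uniformly in $j$ and $M$.

Away from $Z$ we have $\psi''=-\mathcal H\psi$, so $\|\psi^{(m)}\|_{L^2(\mathbb R\setminus Z)}\le C\Lambda^m$ for unit $\psi\in\operatorname{Ran}P$. Since $R^3/\varepsilon=L^{1-\sigma/2}$, the bound (2.4) holds with $K_m=C^{m+1}m!^2$. Lemma 5 completes the proof of Theorem 2(iii). ∎

If $\psi_0$ is a Gevrey function with compact support in $\mathbb R\setminus Z$, then $\|(1-P)\psi_0\|\le\inf_j\Lambda^{-2j}\|\psi_0^{(2j)}\|$ is negligible too. The whole error is then stretched exponentially small.

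## 3. Extensions to other singular potentials

To prove Theorem 2(i)–(ii), we fix $n$ and construct, for each type of singularity, an $(n,\eta)$-match with
$$\eta=O(L^{-\infty}),\qquad \|\tilde q^{(m)}\|_\infty\le C_mA^2,\qquad A=\log^2L.\tag{3.1}$$

We shall twice use the following consequence of the contraction principle.

**(P)** Let $\mathbf F_0(\theta)=\theta+O(|\theta|^2)$ be smooth near the origin of a Euclidean space. On every sufficiently small closed ball, each $\mathbf F$ that is close enough to $\mathbf F_0$ in $C^1$ has a zero. The iteration $\theta\mapsto\theta-\mathbf F(\theta)$ converges to it.

### 3.1. The logarithmic, inverse power and step potentials

This subsection also covers a Dirac delta function on a smooth background. Put $\alpha=1$ for $\delta$, and $\alpha=0$ for $\log|x|$ and $\operatorname{sgn}x$. Take $q_0=\varepsilon^2V_0(0)$, adding $g\varepsilon^2\log\varepsilon$ in the logarithmic case. Then
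$$q=\lambda v_\varepsilon,\qquad\lambda=g\varepsilon^{2-\alpha}\to0,\qquad v_\varepsilon-v\to0\ \text{ in }C^\infty(J).$$

Choose smooth functions $v^\ell$ that equal $v$ for $|x|\ge1/4$, are bounded in $L^1(J)$, and converge weakly to $v$ as measures when $\ell\to0$. We seek
$$\tilde q=\lambda(v_\varepsilon+\Delta),\qquad\Delta=v^\ell-v+w,\qquad w=\sum_l\theta_lw_l,$$
with real $w_l\in C_c^\infty(-\frac12,\frac12)$ chosen below.

Let $\mathsf c,\mathsf s$ solve $hu=Eu$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=-1$. Set
$$F_1=\int_J\mathsf c\tilde{\mathsf c}\,\Delta,\qquad F_2=\int_J\mathsf c\tilde{\mathsf s}\,\Delta,\qquad F_3=\frac1\lambda\int_J(\mathsf c\tilde{\mathsf c}+E\mathsf s\tilde{\mathsf s}-1)\Delta .$$
At zero potential the matching conditions are degenerate, because $\cos^2+\sin^2=1$. The division by $\lambda$ removes this degeneracy. With $M=2n$, let $\mathbf F(\theta)\in\mathbb R^{3M+1}$ collect the coefficients of $E^0,\dots,E^M$ in $F_1$, of $E^0,\dots,E^{M-1}$ in $F_2$, and of $E^1,\dots,E^M$ in $F_3$.

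*A zero of $\mathbf F$ gives an $(n,0)$-match.* The identity $E\int\mathsf s\tilde{\mathsf s}\Delta=\lambda F_3+\int\Delta-F_1$ shows that $\int\mathsf s\tilde{\mathsf s}\Delta=O(E^M)$. The transfer matrices $Y,\tilde Y$ across $J$ satisfy
$$Y^{-1}\tilde Y=I+\lambda\int_J\begin{pmatrix}-\mathsf s\tilde{\mathsf c}&-\mathsf s\tilde{\mathsf s}\\ \mathsf c\tilde{\mathsf c}&\mathsf c\tilde{\mathsf s}\end{pmatrix}\Delta .$$
Three entries of the integral are $O(E^M)$. So is the fourth, because $\det(Y^{-1}\tilde Y)=1$. The entries of $D$ are rational in those of $Y$, with denominator $\mathsf s(1,E)$, and $\mathsf s(1,0)\to2$. Hence $\tilde D-D=O(E^M)$.

*A zero exists.* Expand $F_1,F_2,F_3$ in their Volterra series. Each term integrates a continuous kernel against a product of uniformly bounded measures, and the series converge geometrically for small $\lambda$. We may therefore let $\ell,\varepsilon\to0$ term by term. With $E=\kappa^2$, the limits are
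$$\int w\cos^2\kappa(x+1),\qquad\int w\,\frac{\sin2\kappa(x+1)}{2\kappa},\qquad\int w(x)\int_{-1}^x\frac{\sin2\kappa(x-y)}{2\kappa}(2v+w)(dy)\,dx .$$
The convergence is locally uniform in complex $(E,\theta)$. Thus $\mathbf F$ converges in $C^1$ to a quadratic map $\mathbf F_0$ with $\mathbf F_0(0)=0$.

The linear part of $\mathbf F_0$ integrates $w$ against nonzero multiples of
$$(x+1)^j\quad(0\le j\le2M),\qquad \mathcal I^{2j+2}v\quad(1\le j\le M),$$
where $\mathcal I$ is integration from $-1$. These functions are linearly independent on $(-\frac12,\frac12)$. Otherwise $\mathcal I^{2M+2}v$ would solve a nontrivial constant-coefficient differential equation with polynomial right-hand side, and $v$ would be smooth. So the singularity itself supplies the missing directions.

Choose the $w_l$ dual to these $3M+1$ functionals. Then $\mathbf F_0(\theta)=\theta+O(|\theta|^2)$. By (P), there is a bounded zero $\theta$ for one fixed small $\ell$ and all small $\varepsilon$. Since $\ell$ is fixed, (3.1) follows.

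### 3.2. The inverse square potential

Now $q=gx^{-2}+b_\varepsilon$ with $b_\varepsilon\to0$ in $C^\infty(J)$, and there is no small coupling constant. Functions in the form domain vanish at $0$, so $D$ is diagonal. We reproduce this decoupling with a high barrier.

For $\ell<1/4$, take smooth $q^\ell,B_\ell\ge0$ such that $q^\ell=gx^{-2}$ for $|x|\ge\ell$ and $B_\ell>0$ exactly on $(-\ell,\ell)$. Put
$$\tilde q=q^\ell+A^2B_\ell+b_\varepsilon+w,\qquad w=\sum_l\theta_lw_l,$$
where the real smooth $w_l$ are supported in $\frac14<|x|<\frac12$. We restrict $\theta$ so that $|b_\varepsilon+w|\le1/4$.

For complex $\theta$ and $|E|\le1$, the real part of the Dirichlet operator $\tilde h-E$ is then at least $1$. With $\phi_0=(1-\chi)\mathbf 1_{x>0}$, we have $\tilde u_1=\phi_0-\zeta$, where
$$(\tilde h-E)\zeta=(h-E)\phi_0,\qquad\zeta(\pm1)=0.\tag{3.2}$$
Hence $\tilde u_1$ is uniformly bounded in $L^2$, and likewise $\tilde u_{-1}$. By (2.3), $\tilde D$ is holomorphic and uniformly bounded in $(E,\theta)$.

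*Diagonal entries.* For real $(E,\theta)$, the entry $\tilde D_{aa}$ is the minimum of $\int|\phi'|^2+(\tilde q-E)|\phi|^2$ subject to $\phi(a)=1$ and $\phi(-a)=0$. As $L\to\infty$, the minimizers stay bounded in $H^1$, and their weak limits vanish on $[-\ell,\ell]$. By lower semicontinuity, the minimum tends to the minimum for $gx^{-2}+w$ over functions vanishing on $[-\ell,\ell]$.

As $\ell\to0$, such functions become dense in the form domain, by Hardy's inequality. The iterated limit of $\tilde D_{aa}$ is therefore $D_{aa}[gx^{-2}+w]$. Vitali's theorem makes both limits locally uniform in complex $(E,\theta)$.

Let $\mathbf F(\theta)\in\mathbb R^{4n}$ collect the first $2n$ Taylor coefficients of $\tilde D_{aa}-D_{aa}$, $a=\pm1$. Its iterated limit $\mathbf F_0$ vanishes at $0$. Its linear part consists of the coefficients of $\int w\,u_a^2$, with $u_a$ computed for $gx^{-2}$. This solution vanishes for $ax<0$, and for $ax>0$ it is
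$$u_a=|x|^p\frac{\varphi(Ex^2)}{\varphi(E)},\qquad\varphi(\xi)=\sum_j\frac{(-\xi/4)^j}{j!\,(p+\frac12)_j},\qquad p=\tfrac12+\sqrt{g+\tfrac14}.$$
The coefficients of $\varphi^2$ alternate strictly in sign. So the first $2n$ Taylor coefficients of $u_a^2$ span the independent functions $|x|^{2p+2j}\mathbf 1_{ax>0}$, $j<2n$. Choose the $w_l$ dual to these coefficients. By (P), the diagonal entries can be matched exactly, for one fixed $\ell$ and all large $L$.

*Off-diagonal entries.* We use an Agmon weight. Take a Lipschitz function $\Gamma_0$ with $\Gamma_0'^2\le B_\ell$, equal to $0$ for $x\ge\ell$ and to some $c>0$ for $x\le-\ell$. Testing (3.2) with $e^{2A\Gamma_0}\zeta$ gives
$$\|(e^{A\Gamma_0}\zeta)'\|^2+\int(\tilde q-\operatorname{Re}E-A^2\Gamma_0'^2)|e^{A\Gamma_0}\zeta|^2\le C\|e^{A\Gamma_0}\zeta\| .$$
The left side is at least $\|e^{A\Gamma_0}\zeta\|^2$. Hence $\|\tilde u_1\|_{L^2(-1,-1/2)}\le Ce^{-cA}$, and (2.3) gives $|\tilde D_{-1,1}|\le Ce^{-cA}$ for $|E|\le1$. The matrix $\tilde D$ is symmetric, so Cauchy's estimate yields (3.1).

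### 3.3. Completion of the error estimates

*Growth at infinity.* If $V$ is bounded at infinity, put $\omega=1$. Otherwise take a smooth $\omega\ge1$ that equals $1$ near $Z$ and differs from $V$ by a constant near infinity. Then, in the sense of forms,
$$\langle\phi,\mathcal H\phi\rangle\ge\tfrac12\|\phi'\|^2+\|\omega^{1/2}\phi\|^2-C\|\phi\|^2.$$
For a weight $G\ge1$ with $|G'|\le CG$, the identity $\operatorname{Re}\langle G^2\psi,\mathcal H\psi\rangle=\langle G\psi,\mathcal HG\psi\rangle-\|G'\psi\|^2$ yields
$$\|G\psi'\|^2+\|G\omega^{1/2}\psi\|^2\le C\|G\psi\|\big(\|G\mathcal H\psi\|+\|G\psi\|\big).\tag{3.3}$$
Unbounded weights are handled by truncation.

Induction with $G=\omega^{l/2}$ gives, for unit $\psi\in\operatorname{Ran}P$,
$$\|\omega^{l/2}\psi\|+\Lambda^{-1}\|\omega^{l/2}\psi'\|\le C_l\Lambda^l.$$
Since $\varepsilon\Lambda=L^{-\sigma}$, both $\psi$ and $\psi'$ are $O(L^{-\infty})$ in $L^2$ on $\{\varepsilon^2\omega\ge1/2\}$. We may thus multiply $S\psi$ by $\chi(\varepsilon^2\omega)$ and $\tilde V$ by $\chi(\varepsilon^2\omega/2)$. This makes $\tilde V$ bounded and adds only $O(L^{-\infty})$ to the bound of Lemma 4.

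*Proof of Theorem 2(i)–(ii).* Choose $n$ with $2\sigma n\ge N+2$. Lemma 4 and (3.1) give $d_1=O(L^{-N})$.

It remains to check (2.4). On a rescaled interval $I$ of length comparable to $1$ on which $|q^{(j)}|\le C_jA^2$, induction on $\phi''=q\phi-h\phi$ gives
$$\|\phi\|_{H^{2m}(I)}\le C_mA^{2m}\sum_{j\le m}\|h^j\phi\|_{L^2(I)}.$$
Apply this to $\tilde u_{a,j}$ on $J$, with potential $\tilde q$. Apply it also to $\psi$, on intervals covering the support of $S\psi$ outside the inner halves of the cores, and sum the squares. We obtain $\|\partial^mS\psi\|\le C_m(A/\varepsilon)^m$, and $A/\varepsilon\le L^{1-\sigma/2}$. The bounds on $\tilde V$ follow from (3.1) and admissibility. Thus (2.4) holds, and Lemma 5 applies. ∎

*Proof of Corollary 3.* (a) The space $C_c^\infty(\mathbb R\setminus Z)$ is invariant under $\mathcal H$, so $\|(1-P)\psi_0\|=O(L^{-\infty})$. This proves the first claim.

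Let $\mathcal J$ be trigonometric interpolation at $N_k$ equispaced points of $\mathcal K$. The collocation scheme is
$$\partial_tf_L+\mathcal J(2k\partial_xf_L)=\Theta^L_{\tilde V}f_L,$$
started from the orthogonal projection of the initial value onto the $N_k$ modes. It conserves the $L^2$ norm.

For $G=(1+x^2)^{m/2}$ and $\psi(t)=e^{-it\mathcal H}\psi_0$, we have $\frac d{dt}\|G\psi\|\le2\|G'\psi'\|$. With (3.3), induction on $m$ for all data in $C_c^\infty(\mathbb R\setminus Z)$ gives $\|G\psi(t)\|\le C_m(1+t)^m$.

Put $X=(1+T)L^{\sigma/2}$. For $t\le T$, the function $\Psi=Se^{-it\mathcal H}P\psi_0$ is then $O(L^{-\infty})$ in $L^2(|x|\ge X/2)$. So is $\Psi_x$, by interpolation with (2.4). We may therefore replace $\Psi$ by $\chi(x/X)\Psi$ in the proof of Lemma 5.

After this change, each of $\Phi$, $V^\circ\Phi$ and $r$ satisfies $\||x|^m\,\cdot\|\le C_mL^CX^m$, with $C$ independent of $m$. A $k$-derivative of a Wigner transform multiplies the underlying kernel by $y$. Also
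$$\|(1-\mathcal J)u\|\le C_m(L/N_k)^m\|\partial_k^mu\|,\qquad XL/N_k\le L^{-\sigma/2}.$$
So $F$, $\Theta_{V^\circ}F$ and $\operatorname{Im}W[r,\Phi]$ have interpolation errors $O(L^{-\infty})$. Applying $\mathcal J$ to (2.5) shows that $\mathcal JF$ solves the collocation scheme with residual $O(L^{-N})$. Duhamel's formula finishes the proof.

(b) The distribution $\mathcal H\psi_0$ is a Schwartz function plus a compactly supported element of $H^s$, for every $-1\le s<1/2-\alpha$. The form domain of $\mathcal H$ coincides locally with $H^1$. Duality and interpolation then place $\psi_0$ in the domain of $(\mathcal H+C)^{1+s/2}$. Hence $\|(1-P)\psi_0\|=O(\Lambda^{-2-s})$, and it suffices to take $\sigma$ small and $N\ge3$. ∎

## 4. Conclusions

A smooth Wigner kernel does not by itself give high accuracy. With the exact kernel of the Dirac delta function, the truncated equation converges no faster than $L^{-1/2}$. A corrected local potential and a unitary reconstruction let the same solver reach any algebraic order, up to the energy tail of the data, for all the one-dimensional singularities considered in [1]. For Dirac delta function potentials the rate is stretched exponential. The bounds grow only linearly in time, so they also control long simulations.

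The results are asymptotic. The constants and the exponent $\gamma$ have not been optimized, the discretizations in $x$ and $t$ are not analyzed, and no numerical tests are reported. The constructions are specific to one space dimension, and we leave open whether local corrections can reach arbitrary order in higher dimensions.
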